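# Determining dihadron fragmentation functions from single-hadron spectra in quark-jet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark-jet calculations of dihadron fragmentation functions (DFFs), such as those of the Nambu–Jona-Lasinio-jet (NJL-jet) model, start from a model of the elementary splitting. We prove that this input can be eliminated. For any number of quark flavors and meson species, the single-hadron fragmentation functions determine the elementary splitting functions uniquely, including their transverse momentum dependence. They therefore determine all multihadron fragmentation functions. The inversion uses linear integral equations whose iterations converge geometrically. Each integer DFF moment is a rational function of finitely many single-hadron moments, and we bound its error by a quantity that grows only quadratically with the order. For the NJL-jet channels, the $\pi^+\pi^-$ DFF is obtained explicitly from the charged pion spectra alone. Finally, we carry these relations to higher scales with leading order QCD evolution.

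## I. Introduction

Hadron pairs produced within one jet give access to the transversity distribution of the nucleon [1]. The analysis requires the unpolarized dihadron fragmentation functions (DFFs), whose extraction remains an active subject [2]. They depend on more variables and flavor labels than single-hadron fragmentation functions (FFs), so relations between the two sets of functions are valuable.

The quark-jet picture of Field and Feynman [3] generates both sets from one elementary splitting process. The NJL-jet model [4] calculates this process in an effective quark theory, and Casey, Matevosyan and Thomas used it to obtain pion and kaon DFFs numerically [5]. Later work treated QCD evolution [6], transverse momentum and resonance decays [7,8], and quark polarization [9]. Other splitting functions have been taken from the nonlocal chiral quark model [10] and from continuum Schwinger function methods [11], most recently with four flavors [12]. Each of these calculations is tied to its microscopic input.

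The opposite direction has also been explored. Field and Feynman chose their splitting function to match single-hadron data. The closest precedent for our work is Ref. [13], where elementary functions reproducing the empirical favored FFs were obtained and used to compute DFFs. Jet calculus gives the perturbative part of the pair spectrum in terms of FFs [14], and machine learning has been applied to the inverse problem of the string model [15]. In probability theory, Gnedin and Pitman [16] proved a result equivalent to uniqueness for a collinear cascade with one flavor, together with rational relations between its moments. To our knowledge, it has not been shown that the FFs fix the DFFs when flavors are coupled or transverse recoil is present, nor that the reconstruction is stable.

Here we prove both statements by solving the inverse problem constructively. The norms that we use are of the type familiar from the contraction method in probability and kinetic theory [17]. Sections II and III define the class of models and collect the equations for FFs and DFFs. Section IV contains the inversion, its error bound, its transverse momentum dependent form, and the application to the channels of Ref. [5]. Section V treats the evolution.

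## II. Quark Fragmentation Functions

We consider finitely many flavors $q,r$ and mesons $h$. A quark $q$ emits $h$ with light-cone momentum fraction $0<z<1$ and transverse momentum $\mathbf p$, measured from its own direction, with probability density $\hat d_q^h(z,\mathbf p)$. This density is azimuthally symmetric, has finite $\langle p^2\rangle_q$, and is normalized to one after summing over $h$. Its integral over $\mathbf p$ is $\hat d_q^h(z)$. The remnant quark carries $(1-z,-\mathbf p)$, and its flavor $q_h$ is fixed by flavor conservation. The remnant then fragments independently by the same rule, without end.

We make one further assumption: **each flavor $q$ emits some meson $m_q$ that no other flavor emits.** Any open-flavor meson emitted by $q$ has this property, so for $u,d,s$ we may take $\pi^+,\pi^-,K^-$. Mesons such as $\pi^0$ and $\eta$ may be shared between flavors. No flavor symmetry or functional form is assumed.

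Moments are denoted by square brackets, and two lower indices denote a sum over the channels with a given remnant:

$$
f[a]=\int_0^1dz\,z^af(z),\qquad f_{qr}=\sum_{h:\,q_h=r}f_q^h .\tag{1}
$$

The FFs are the mean number densities of the cascade. They obey [3,4]

$$
D_q^h=\hat d_q^h+\sum_r\hat d_{qr}\star D_r^h,\qquad
(f\star g)(z)=\int_z^1\frac{dy}{y}\,f\!\left(1-\frac zy\right)g(y).\tag{2}
$$

Let $K_{qr}[a]=\int_0^1dz\,(1-z)^a\hat d_{qr}(z)$, and let the norm of a matrix be its largest absolute row sum. Since $\|K[1]\|<1$, Eq. (2) has only one solution with $\int dz\,z|D|<\infty$. For $\operatorname{Re}a\ge1$ its moments are

$$
D^h[a]=G[a]\,\hat d^h[a],\qquad G[a]=(1-K[a])^{-1}.\tag{3}
$$

The geometric series shows that $|G_{qr}[a]|\le G_{qr}[1]$. The row sums of $1-K[1]$ are $\sum_h\hat d_q^h[1]$, which gives the momentum sum rule. Because $z^2<z$, we then have

$$
\sum_hD_q^h[1]=1,\qquad \rho\equiv\max_q\sum_hD_q^h[2]<1 .\tag{4}
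$$

The number $\rho$ will control the convergence of the inversion.

It is convenient to rescale the elementary functions by $\lambda_q=\hat d_q^{m_q}[1]>0$:

$$
\nu_q^h=\frac{\hat d_q^h}{\lambda_q},\qquad
L_{qr}[a]=\frac{\delta_{qr}-K_{qr}[a]}{\lambda_q},\qquad
\nu^h[a]=L[a]\,D^h[a].\tag{5}
$$

## III. Dihadron Fragmentation Functions

The DFF is the density of ordered pairs of distinct hadrons. Separating the first emission from the rest gives [3,5]

$$
\begin{aligned}
D_q^{h_1h_2}(z_1,z_2)={}&\frac{\hat d_q^{h_1}(z_1)}{1-z_1}\,D_{q_{h_1}}^{h_2}\!\left(\frac{z_2}{1-z_1}\right)+(1\leftrightarrow2)\\
&+\sum_r\int_{z_1+z_2}^1\frac{d\eta}{\eta^2}\,\hat d_{qr}(1-\eta)\,D_r^{h_1h_2}\!\left(\frac{z_1}{\eta},\frac{z_2}{\eta}\right).
\end{aligned}\tag{6}
$$

We integrate with $z_1^az_2^b$, where $\operatorname{Re}a,\operatorname{Re}b\ge1$, and divide by $\lambda_q$. With $N=a+b$ the result is

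$$
L[N]\,D^{h_1h_2}[a,b]=S^{h_1h_2},\qquad
S_q^{h_1h_2}=A_q^{h_1}[a,b]\,D_{q_{h_1}}^{h_2}[b]+A_q^{h_2}[b,a]\,D_{q_{h_2}}^{h_1}[a],\tag{7}
$$

where $A_q^h[a,b]=\int_0^1dz\,z^a(1-z)^b\nu_q^h(z)$. In every event $\sum_{i\ne j}z_iz_j\le1$, so

$$
\sum_{h_1,h_2}\big|D_q^{h_1h_2}[a,b]\big|\le1 .\tag{8}
$$

Thus $z_1z_2D_q^{h_1h_2}$ is a finite measure on a triangle, and its integer moments determine it.

Equation (7) extends to $k$ hadrons with weights $z_j^{a_j}$ and $N=\sum_ja_j$. The source is then the sum over $j$ of $A_q^{h_j}[a_j,N-a_j]$ times the $(k-1)$-hadron moment of the remnant, with $h_j$ omitted.

## IV. Results

### A. Reconstruction of the elementary splitting functions

We first form a square matrix from the momentum fractions carried by the mesons $m_r$:

$$
R_{qr}=D_q^{m_r}[1].\tag{9}
$$

Only the flavor $r$ emits $m_r$, so Eq. (3) gives $R_{qr}=G_{qr}[1]\lambda_r$. Hence $R$ is invertible and its inverse is $L[1]$. The FFs therefore supply

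$$
W\equiv R^{-1}=L[1],\qquad \nu_q^h[1]=\sum_rW_{qr}D_r^h[1],\qquad M_{qr}\equiv\nu_{qr}[1].\tag{10}
$$

Equation (4) implies $\|R\|\le1$, and so $\|W\|\ge1$. It also gives $\sum_h\nu_q^h[1]=\sum_rW_{qr}\le\|W\|$.

As the unknown we take the twice integrated splitting function,

$$
\tau_q^h(x)=\int_x^1dz\,(z-x)\,\nu_q^h(z),\qquad
\|\tau_q\|=\sum_h\int_0^1dx\,|\tau_q^h(x)| .\tag{11}
$$

Its norm is $\frac12\sum_h\nu_q^h[2]\le\frac12\|W\|$.

**Result 1.** *The function $\tau_q$ is the unique integrable solution of*

$$
\tau_q^h(x)=\sum_r\int_x^1dy\,D_r^h(y)\left[W_{qr}(y-x)+M_{qr}\,x-y\,\tau_{qr}\!\left(1-\frac xy\right)\right].\tag{12}
$$

*Iteration from zero has an error of at most $\frac12\|W\|\rho^k$ after $k$ steps. The elementary function $\hat d_q^h$ is $d^2\tau_q^h/dx^2$, normalized to unit total probability. Two cascades with the same FFs therefore have the same collinear multihadron fragmentation functions.*

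To derive Eq. (12), integrate Eq. (2) with $(z-x)_+=\max(z-x,0)$ and divide by $\lambda_q$:

$$
\tau_q^h(x)=\sum_r\int_x^1dy\,D_r^h(y)\left[\frac{\delta_{qr}}{\lambda_q}(y-x)-\int_0^1dz\,\nu_{qr}(z)\,(y-x-yz)_+\right].\tag{13}
$$

For $v=1-x/y$ we have $(y-x-yz)_+=y(v-z)+y(z-v)_+$. The inner integral is therefore

$$
(y-x)\,\nu_{qr}[0]-yM_{qr}+y\,\tau_{qr}(v).
$$

The unknown constants $\lambda_q$ and $\nu_{qr}[0]$ occur only in the combination

$$
\frac{\delta_{qr}}{\lambda_q}-\nu_{qr}[0]=W_{qr}-M_{qr},\tag{14}
$$

which follows from Eqs. (5) and (10). Substitution gives Eq. (12).

Write this equation as $\tau_q=\sigma_q-T\tau_q$, where $T$ contains the last term. Changing the variable from $x$ to $v$ produces a second factor of $y$, so that

$$
\|T\tau_q\|\le\sum_r\Big(\sum_hD_r^h[2]\Big)\int_0^1dv\,|\tau_{qr}(v)|\le\rho\,\|\tau_q\| .\tag{15}
$$

Hence $\tau_q=\sum_{j\ge0}(-T)^j\sigma_q$ is the only solution, and the remainder after $k$ terms is $(-T)^k\tau_q$. This proves Result 1.

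The construction also decides whether given FFs can come from a cascade. Take nonnegative functions that satisfy Eq. (4) and have an invertible $R$, and solve Eq. (12). *They come from a cascade if and only if the solution has the form (11), with $\nu$ nonnegative, integrable, zero on forbidden channels, and obeying $\nu_{qr}[0]=M_{qr}-W_{qr}$ for $r\ne q$.*

Necessity was shown above. For sufficiency, the limit $x\to0$ of Eq. (12) shows that $\nu$ has the first moments (10). In particular $\nu_q^{m_q}[1]=1$, and the rows of $W-M$ sum to zero. Setting $1/\lambda_q=\sum_r\nu_{qr}[0]$ then gives Eq. (14) for $r=q$ as well. We recover Eq. (13) for every $x$, and two derivatives give Eq. (2).

With one flavor and one meson, $W=M=1$. Equation (12) then says that $\tau(x)$ is the probability that $Z_1-Z_1Z_2+Z_1Z_2Z_3-\cdots$ exceeds $x$, where the $Z_i$ are independent with density $zD(z)$.

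### B. Moments of the DFFs and their stability

**Result 2.** *Every multihadron moment with positive integer exponents of total order $N$ is a rational function of the single-hadron moments $D_r^h[1],\dots,D_r^h[N]$.*

Expanding $(1-z)^n$ in Eq. (5) and using Eq. (14) gives

$$
L_{qr}[n]=W_{qr}+(n-1)M_{qr}-\sum_{j=2}^n(-1)^j\binom nj\nu_{qr}[j].\tag{16}
$$

For $n\ge2$, the relation $\nu^h[n]=L[n]D^h[n]$ is thus a linear system for the numbers $\nu_q^h[n]$. They enter it through

$$
\nu_q^h[n]+(-1)^n\sum_r\nu_{qr}[n]\,D_r^h[n],
$$

and the remaining terms contain only lower moments of $\nu$. In the norm $\sum_h|\cdot|$, the second term is a linear map of norm at most $\rho<1$, so the system is never singular. Starting from Eq. (10), we obtain each $\nu_q^h[n]$ rationally. The quantities $A_q^h[a,N-a]$ are linear combinations of $\nu_q^h[1],\dots,\nu_q^h[N]$. Equation (7) and induction on the number of hadrons complete the proof.

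The alternating binomial sum might suggest that errors grow exponentially with $N$. Equation (12) gives a much better estimate. Consider two cascades with the same channels and the same choice of $m_q$. We distinguish the second by a prime, denote differences by $\delta$, and set

$$
\epsilon=\max_q\sum_h\int_0^1dz\,z\,|\delta D_q^h(z)|,\qquad
w=\max(\|W\|,\|W'\|),\qquad \theta=\frac{w^2\epsilon}{1-\rho}.\tag{17}
$$

**Result 3.** *Let each of $a,b$ either equal $1$ or have real part at least $2$. Then*

$$
\|\delta\tau_q\|\le3\theta,\qquad
\sum_{h_1,h_2}\big|\delta D_q^{h_1h_2}[a,b]\big|\le12\,(|a|+|b|)^2\,\theta .\tag{18}
$$

Since $\delta W=-W\,\delta R\,W'$, we have $\|\delta W\|\le w^2\epsilon$. By Eq. (10), both $\sum_h|\delta\nu_q^h[1]|$ and $\|\delta M\|$ are at most $w^2\epsilon+w\epsilon\le2w^2\epsilon$. The factors $y-x$ and $x$ in Eq. (12) each integrate to $y^2/2$ over $0<x<y$. Therefore

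$$
\|\delta\sigma_q\|\le\tfrac32w^2\epsilon+w\epsilon,\qquad
\|(\delta T)\tau_q'\|\le\tfrac12w\epsilon .
$$

The identity $(1+T)\delta\tau_q=\delta\sigma_q-(\delta T)\tau_q'$ and Eq. (15) give the first bound.

For a function with $f(0)=0$ and a bounded second derivative, Taylor's formula gives

$$
\int_0^1dz\,f\,\nu_q^h=\partial_zf(0)\,\nu_q^h[1]+\int_0^1dx\,\tau_q^h(x)\,\partial_x^2f(x).\tag{19}
$$

Put $n=|a|+|b|\ge2$. For $f=z^a(1-z)^b$ we have $|\partial_zf(0)|\le1$ and $|\partial_z^2f|\le n^2$. Hence $\sum_h|\delta A_q^h|\le(2+3n^2)\theta$. Together with $\sum_h|A_q'^h|\le w$ and Eq. (4), this gives

$$
\sum_{h_1,h_2}|\delta S_q^{h_1h_2}|\le2\big[(2+3n^2)\theta+w\epsilon\big]\le(6+6n^2)\theta .
$$

The choice $f=(1-z)-(1-z)^N$ represents $L[N]-W$ and gives

$$
\|\delta L[N]\|\le(1+2n+3n^2)\theta .
$$

Now use $\delta D=L[N]^{-1}(\delta S-\delta L[N]\,D')$. The entries of $L[N]^{-1}$ are bounded in modulus by those of $R$, and $\|R\|\le1$. With Eq. (8), the summed error is at most $(9n^2+2n+7)\theta\le12n^2\theta$. This proves Result 3.

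A smooth test function with compact support in $z_1,z_2>0$ is a superposition of the powers $z_1^{2+is_1}z_2^{2+is_2}$ with rapidly decreasing weight. Equation (18) therefore also bounds the error of any such smeared DFF by a constant times $\theta$.

### C. Inclusion of transverse momentum

Suppose that the first meson takes $(z',\mathbf p)$ and that the remnant produces a hadron with $(y,\mathbf P)$ relative to its own direction. Relative to the initial quark, this hadron has fraction $(1-z')y$ and transverse momentum $\mathbf P-y\mathbf p$ [7]. We denote transverse Fourier transforms by a tilde and the impact parameter by $\beta$. Equation (2) becomes

$$
\tilde D_q^h(z,\beta)=\tilde d_q^h(z,\beta)+\sum_r\int_z^1\frac{dy}y\,\tilde d_{qr}\!\left(1-\frac zy,\,y\beta\right)\tilde D_r^h(y,\beta).\tag{20}
$$

**Result 4.** *The transverse momentum dependent FFs determine $\hat d_q^h(z,\mathbf p)$ uniquely, through the convergent series (23) below. They therefore determine all fully differential multihadron fragmentation functions, including the invariant mass distributions of pairs.*

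The collinear function $\hat d_q^h(z)$ is known from Result 1. For the remainder we define

$$
\psi_q^h(z,\beta)=\tilde d_q^h(z,\beta)-\hat d_q^h(z),\qquad
\|\psi_q\|_*=\sum_h\sup_{\beta>0}\frac1{\beta^2}\int_0^1dz\,|\psi_q^h(z,\beta)| .\tag{21}
$$

Azimuthal symmetry and $0\le1-J_0(x)\le x^2/4$ give $\|\psi_q\|_*\le\langle p^2\rangle_q/4$. Equation (20) reads $(1+\mathcal T)\psi_q=\chi_q$, where

$$
\begin{aligned}
\chi_q^h&=\tilde D_q^h-\hat d_q^h-\sum_r\hat d_{qr}\star\tilde D_r^h,\\
(\mathcal T\psi_q)^h(z,\beta)&=\sum_r\int_z^1\frac{dy}y\,\psi_{qr}\!\left(1-\frac zy,\,y\beta\right)\tilde D_r^h(y,\beta).
\end{aligned}\tag{22}
$$

Both $\chi_q$ and $\mathcal T$ are known. Positivity of the number density gives $|\tilde D_r^h(y,\beta)|\le D_r^h(y)$, and the argument $y\beta$ supplies a factor $y^2$ in the norm (21). Exactly as in Eq. (15), we obtain $\|\mathcal T\psi_q\|_*\le\rho\|\psi_q\|_*$. Thus

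$$
\psi_q=\sum_{j\ge0}(-\mathcal T)^j\chi_q ,\tag{23}
$$

with an error of at most $\rho^k\langle p^2\rangle_q/4$ after $k$ terms. The Fourier transform determines the elementary density, which fixes the probability law of the whole cascade. This proves Result 4.

### D. Study of $D_q^{\pi^+\pi^-}$

We now assume isospin symmetry, and that transitions within the $(u,d)$ doublet occur only by pion emission. The channels involving heavier flavors remain arbitrary. This covers the cascades of Refs. [5,11,12]. We write

$$
c=\hat d_u^{\pi^+}=2\hat d_u^{\pi^0},\qquad F=D_u^{\pi^+},\qquad U=D_u^{\pi^-},\qquad V=F-U,
$$

and abbreviate integer moments as $c_n,F_n,U_n,V_n$. Normalization requires $c_0\le2/3$.

**Result 5.** *The pion splitting function depends only on the valence function $V$:*

$$
c=V+\tfrac12\,V\star V+\tfrac14\,(V\star V)\star V+\cdots .\tag{24}
$$

*The $L^1$ error after $k$ terms is at most $\frac23\,2^{-k}$, and two such models obey $\|\delta c\|_1\le\frac83\|\delta V\|_1$. For every initial flavor and real $a,b\ge1$,*

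$$
D_q^{\pi^+\pi^-}[a,b]=\frac{D_q^{\pi^+}[N]\,B[a,b]\,F[b]+D_q^{\pi^-}[N]\,B[b,a]\,F[a]}{c[N]},\tag{25}
$$

*where $B[a,b]=\int_0^1dz\,z^a(1-z)^bc(z)$. In particular,*

$$
D_q^{\pi^+\pi^-}[1,1]=\kappa F_1\left(D_q^{\pi^+}[2]+D_q^{\pi^-}[2]\right),\qquad
\kappa=\frac{2(V_1-V_2)}{V_2(2-V_1)} .\tag{26}
$$

To prove this, subtract Eq. (2) for $d\to\pi^+$ from that for $u\to\pi^+$. The heavier flavors cancel by isospin, leaving

$$
V=c-\tfrac12\,c\star V .\tag{27}
$$

For given $c$, this equation has a unique solution with $\int dz\,z|V|<\infty$. Since $\|f\star g\|_1\le\|f\|_1\|g\|_1$, its iterated solution converges in $L^1$, with $\|V\|_1\le c_0/(1-c_0/2)\le1$.

Read as an equation for $c$, Eq. (27) is therefore a contraction with rate at most $1/2$. This gives Eq. (24) and its error bound. Subtracting Eq. (27) for two models gives $\|\delta c\|_1\le\frac43\|\delta V\|_1+\frac12\|\delta c\|_1$, which is the stability bound.

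The driving terms of Eq. (6) have moments $B[a,b]F[b]$ for $u$ and $B[b,a]F[a]$ for $d$, and vanish for other flavors. The solution is obtained by applying $G[N]$ to them. Equation (3) gives

$$
G_{qu}[N]=\frac{D_q^{\pi^+}[N]}{c[N]},\qquad G_{qd}[N]=\frac{D_q^{\pi^-}[N]}{c[N]},
$$

and Eq. (25) follows. The first two moments of Eq. (27) are

$$
\frac{c_1}{V_1}=1+\frac{c_0-c_1}2,\qquad
\frac{c_2}{V_2}=1+\frac{c_0-2c_1+c_2}2 .
$$

Eliminating $c_0$ gives $B[1,1]/c_2=c_1/c_2-1=\kappa$, which proves Eq. (26).

As a check, take a pion-only cascade with $c(z)=2/3$. Then $V_n=2/(3n+4)$ and $F_n+U_n=2/(3n)$, so $\kappa=1/2$ and $F_1=10/21$. Equation (26) gives $5/63$ for the $u$ quark. Direct use of Eq. (6) gives the same value, $\frac32\cdot\frac19\cdot\frac{10}{21}$.

Reference [5] found numerically that the strange quark considerably reduces the light quark $\pi^+\pi^-$ DFFs. Result 5 shows that the entire effect is already encoded in $F$ and $U$.

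For the pion and kaon channels of Ref. [5], the FFs of the $u$ quark alone determine the whole collinear model. With $V_K=D_u^{K^+}-D_u^{K^0}$, the subtraction leading to Eq. (27) gives

$$
\hat d_u^{K^+}=V_K+\tfrac12\,c\star V_K ,
$$

and hence $K_{us}$. Since $K_{ss}=0$ and $K_{ds}=K_{us}$, the identity $G=1+GK$ implies $G_{us}=(G_{uu}+G_{ud})K_{us}$. The one remaining independent splitting function is then fixed by

$$
\hat d_s^{K^-}[a]=\frac{D_u^{K^-}[a]\;c[a]}{(F[a]+U[a])\,K_{us}[a]} .\tag{28}
$$

### E. Role of resonance decays

The results above refer to primary mesons. Resonances must be counted as species of their own, with their decay products subtracted from the other spectra. A one-flavor example shows that this requirement cannot be dropped.

For $\hat d(z)=2(1-z)$, substitution in Eqs. (2) and (6) verifies

$$
D(z)=\frac{2(1-z)}z,\qquad D(z_1,z_2)=\frac{4(1-z_1-z_2)}{z_1z_2}.\tag{29}
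$$

Now let a second cascade emit resonances with $\hat d(z)=1$, so that their spectrum is $1/z$. Let each resonance decay into two mesons that share its momentum uniformly. The meson spectrum is $2\int_z^1dy/y^2$, the same as in Eq. (29). However, pairs from a common parent contribute $2/(z_1+z_2)^2$ to the DFF. This term stays finite as $z_1+z_2\to1$, where the DFF in Eq. (29) vanishes.

## V. Evolution of the DFFs

The cascade relations hold at a model scale $\mu_0$, while FFs are measured at a higher scale $\mu$. We work at leading order, with the flavors of the cascade active, and define $t=\int_{\mu_0^2}^{\mu^2}d\ln\mu'^2\,\alpha_s/2\pi$. Antiquark functions follow by charge conjugation. The evolution equations [14,18] have the moments

$$
\begin{aligned}
\frac{d}{dt}D_i^h[a]&=\sum_j\gamma_{ij}[a]\,D_j^h[a],\\
\frac{d}{dt}D_i^{h_1h_2}[a,b]&=\sum_j\gamma_{ij}[N]\,D_j^{h_1h_2}[a,b]+\sum_{j,k}\Pi^i_{jk}[a,b]\,D_j^{h_1}[a]\,D_k^{h_2}[b].
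\end{aligned}\tag{30}
$$

Here the indices include the gluon, $\gamma_{ij}[a]=\int du\,u^aP_{ji}(u)$, and $\Pi^i_{jk}[a,b]=\int du\,u^a(1-u)^b\hat P^i_{jk}(u)$, with $\hat P$ the real emission kernels.

The first equation is a finite linear system, so the FF moments at $\mu$ fix those at all lower scales. Result 2 supplies the quark DFF moments at $\mu_0$, and the second equation carries them back to $\mu$. The only additional input is the gluon DFF at $\mu_0$, which cancels from differences between flavors. *For given $t$, every flavor nonsinglet DFF at $\mu$ is therefore determined by the single-hadron FFs at $\mu$.*

As an example, take the channels of Sec. IV D and define

$$
X=(D_u-D_s)^{\pi^+\pi^-}[1,1],\qquad
\Delta_n=\sum_{h=\pi^\pm}(D_u^h-D_s^h)[n],\qquad
g=D_g^{\pi^\pm}[1].
$$

The required coefficients are $\gamma_{qq}[1]=-16/9$, $\gamma_{qq}[2]=-25/9$ and $\Pi^q_{qg}[1,1]=\Pi^q_{gq}[1,1]=1$. Thus $dX/dt=-\frac{25}9X+g\Delta_1$. With Eq. (26) as the initial condition,

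$$
X(t)=\kappa(0)F_1(0)\,\Delta_2(t)+\Delta_1(t)\int_0^tdt'\,e^{t'-t}g(t').\tag{31}
$$

Here $\kappa(0)$ is evaluated with $V_1(0)=e^{16t/9}V_1(t)$ and $V_2(0)=e^{25t/9}V_2(t)$. The right-hand side of Eq. (31) contains only single-hadron moments.

The FFs also constrain $t$. Both $\pi^+$ and $K^+$ are emitted only by the $u$ quark, so Eq. (3) implies

$$
D_u^{\pi^+}[a]\,D_d^{K^+}[a]-D_d^{\pi^+}[a]\,D_u^{K^+}[a]=0\qquad\text{at }\mu_0 .\tag{32}
$$

The left-hand side equals $V[a]D_d^{K^+}[a]-V_K[a]D_d^{\pi^+}[a]$. For real $a\ge1$, its scale dependence is $e^{\gamma_{qq}[a]t}$ times a combination of three real exponentials, one nonsinglet and two singlet. Unless it vanishes identically, such a combination has at most two real zeros. A single moment then leaves at most two possible model scales.

## VI. Conclusions and Outlooks

We have shown that, in a quark-jet model, the single-hadron FFs of the primary mesons determine the whole cascade. Equations (12) and (23) reconstruct it for any number of flavors, including transverse recoil, and converge at the rate $\rho$ fixed by the spectra themselves. The DFF moments follow rationally and obey the error bound (18). For the channels of the original NJL-jet calculation, Eqs. (24)–(26) express the $\pi^+\pi^-$ DFF through the charged pion FFs, without reference to quark masses, couplings or regularization.

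These relations test the cascade hypothesis itself. If they fail for the spectra of primary mesons, no change of the elementary splitting functions within the assumed channels can restore agreement. We have not compared them with data.

The results are statements about the class of models defined in Sec. II, and the evolution was treated at leading order. Baryon production would require information on diquark jets. We have not addressed spin-dependent DFFs, and Result 4 assumes that no polarization is passed along the chain. Whether the Collins function provides enough additional input to determine the polarized DFFs is a natural next question.
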